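# Many-point Distribution and Predictability of Chaotic Wavefunctions with Time-reversal Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint distribution of the density of a chaotic wavefunction is evaluated at a number of points comparable to the number of channels crossing the region that contains them. We work in the Gaussian ensemble which reproduces the known two-point distribution, with random points and any fixed measurement accuracy. We prove that the logarithm of the distribution obeys a variational formula on the space of straight rays, and we obtain the conditional distribution at a further point. Two sharp transitions follow. Below the first, the conditional distribution remains Porter-Thomas. Above the second, in the limit of high accuracy, the density is completely predictable over a macroscopic region, although no large fluctuation has occurred. In a disc of radius $R$ this takes $2kR$ points.

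---

In a chaotic system with time-reversal symmetry, the normalized density $v=V|\psi_\epsilon(\mathbf r)|^2$ of an eigenfunction at one point follows the Porter-Thomas law [1],

$$P_0(v)=e^{-v/2}/\sqrt{2\pi v}. \tag{1}$$

Prigodin, Taniguchi, Kudrolli, Kidambi and Sridhar [2] found the joint distribution at two points by the supermatrix method and tested it in microwave cavities. In the closed form due to Srednicki [3], it reads

$$P_q(v_1,v_2)=\frac{1}{2\pi\sqrt{(1-q)v_1v_2}}\exp\Big[-\frac{v_1+v_2}{2(1-q)}\Big]\cosh\frac{\sqrt{q\,v_1v_2}}{1-q}, \tag{2}$$

where $q=f^2(r)$ and $f$ is the Friedel function. They concluded that one large value $v_1$ makes the wavefunction predictable up to a distance $\xi\sim k^{-1}v_1^{1/(d-1)}$. Such values are exponentially rare. To learn what can be predicted from values of ordinary size, one needs the distribution at many points.

Equation (2) follows from Berry's Gaussian ensemble [3,4], which also gives the statistics at any fixed number of points [5]. Corrections due to finite conductance [6] and extensions to open cavities [7] are known. For $n$ densities, however, the Gaussian formula is a sum over $2^n$ unknown signs, and to our knowledge it has not been evaluated for large $n$. Work on Helmholtz fields treats reconstruction from signed values [8] and uniqueness given the modulus in a whole domain [9]. The closest exact results concern phase retrieval with measurement matrices that have independent entries or are rotation invariant [10–12]. They do not apply here, since a point measurement has only $d$ random parameters and different measurements are correlated by the geometry.

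In this paper we evaluate the $n$-point distribution and the corresponding conditional distribution for $n\sim(kR)^{d-1}$, where $R$ is the size of the sampled region. The calculation is made possible by a form of Wick's rule that holds for arbitrarily correlated waves (Eq. (18) below).

Let $d\ge2$. We take $\psi=\sqrt V\psi_\epsilon$ to be the real centered Gaussian field with covariance

$$f(r)=\int d\mathbf n\,e^{ik\mathbf n\cdot\mathbf r}=\Gamma(d/2)\,(2/kr)^{d/2-1}J_{d/2-1}(kr), \tag{3}$$

where $d\mathbf n$ is the normalized measure on directions. This is the ensemble behind Eq. (2), away from the walls and at distances below the mean free path. We adopt it as the model and do not derive it for a particular billiard.

Fix a bounded open region $\Omega$ and put $N=|S^{d-1}|(k/2\pi)^{d-1}$, so that $N=k$ in the plane. The points $\mathbf r_1,\dots,\mathbf r_n$ form a Poisson process of density $\rho N$ in $\Omega$. At each point one reads

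$$v_i=\kappa\,\big(\psi(\mathbf r_i)+\sigma\zeta_i\big)^2,\qquad \kappa=1/(1+\sigma^2). \tag{4}$$

Here the $\zeta_i$ are independent standard normal variables and $\sigma>0$ is the accuracy. Each $v_i$ obeys Eq. (1). With $\Sigma_{ij}=\kappa f(|\mathbf r_i-\mathbf r_j|)+\kappa\sigma^2\delta_{ij}$, their joint distribution is

$$P(v_1,\dots,v_n)=\frac{2^{-n}}{\sqrt{\det\Sigma\,\prod_i2\pi v_i}}\sum_{\theta_i=\pm1}\exp\Big[-\frac12\sum_{ij}\theta_i\theta_j\sqrt{v_iv_j}\,(\Sigma^{-1})_{ij}\Big]. \tag{5}$$

We let $k\to\infty$ at fixed $\Omega$, $\rho$ and $\sigma$.

The answer involves the directed straight lines $\gamma$ that meet $\Omega$, which we call rays. They carry the measure $d\gamma=d\mathbf n\,d^{d-1}r_\perp$, and $Nd\gamma$ counts channels [13]. For a function $q(\gamma)$, let $\bar q(\mathbf r)$ be its average over the directions of the rays through $\mathbf r$. For a function $w$ on $\Omega$, let $Xw(\gamma)$ be its integral along $\gamma$. Then

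$$\int q\,Xw\,d\gamma=\int_\Omega\bar q\,w\,d\mathbf r,\qquad \overline{Xw}(\mathbf r)=\frac{2}{|S^{d-1}|}\int_\Omega\frac{w(\mathbf r')\,d\mathbf r'}{|\mathbf r-\mathbf r'|^{d-1}}. \tag{6}$$

The last operator is compact on $L^2(\Omega)$, and hence so is the map $q\mapsto\bar q$. We denote the largest eigenvalue of $w\mapsto\overline{Xw}$ by $\lambda$.

Our main result is that, in mean square,

$$\frac1N\ln\frac{P(v_1,\dots,v_n)}{\prod_iP_0(v_i)}\;\longrightarrow\;\Lambda(\rho)=\max_{0\le q(\gamma)\le1}\Big\{\rho\int_\Omega\phi(\kappa\bar q)\,d\mathbf r-\int\chi(q)\,d\gamma\Big\}, \tag{7}$$

$$\phi(q)=\iint P_q(v_1,v_2)\ln\frac{P_q(v_1,v_2)}{P_0(v_1)P_0(v_2)}\,dv_1dv_2,\qquad \chi(q)=-\frac{q+\ln(1-q)}2 . \tag{8}$$

Thus the many-point distribution is expressed through the mutual information $\phi$ of the two-point distribution (2). Every maximizer satisfies

$$\frac{q}{1-q}=2\rho\kappa\,X\big(\phi'(\kappa\bar q)\big), \tag{9}$$

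and the maximizer is unique wherever $\Lambda$ is differentiable. Since $\Lambda$ is convex, this excludes at most countably many $\rho$.

At every such $\rho$ we also obtain the conditional distribution. Choose $\mathbf r$ uniformly in $\Omega$ and consider the law of $v=\psi^2(\mathbf r)$ given all the points and readings. Jointly with $\mathbf r$, this random law converges in distribution:

$$P(v\,|\,v_1,\dots,v_n)\;\longrightarrow\;P_{\bar q(\mathbf r)}(v_*,v)/P_0(v_*), \tag{10}$$

where $v_*$ is a Porter-Thomas variable independent of $\mathbf r$. The $n$ readings therefore act as one effective reading $v_*$, and the decaying function $f^2(r)$ is replaced by $\bar q(\mathbf r)$, which varies on the scale of $\Omega$. The conditional average and variance become

$$\langle v\rangle=1+\bar q\,(v_*-1),\qquad \langle(\delta v)^2\rangle=2+4\bar q\,(v_*-1)+2\bar q^{\,2}(1-2v_*). \tag{11}$$

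The mean square error of the best possible prediction of $v$ is $2(1-\bar q^{\,2})$.

Let us examine the limiting behaviors. If the geometry is ignored by making $q$ constant, Eq. (7) reduces to the formula of Ref. [10] for independent matrix entries. The sum of the mutual informations of all pairs of readings is of order $N^2\iint f^4=o(N)$. A nonzero $\Lambda$ is therefore a collective effect, which cannot be seen by adding up two-point results. It sets in at

$$\rho_1=\frac{(1+\sigma^2)^2}{2\lambda}. \tag{12}$$

For $\rho<\rho_1$ one has $q=0$ and $\Lambda=0$, and the conditional distribution is exactly Eq. (1) in the limit. For $\rho>\rho_1$ one has $\Lambda>0$ and $\bar q>0$ throughout $\Omega$.

A second transition appears when $\sigma\to0$ after $k\to\infty$. For measurable $A\subset\Omega$, let $\mathcal R(A)$ be the set of rays that meet $A$ in positive length. Its measure $S(A)$ is the mean area of the shadow of $A$. For every $L^2$ limit point of $\bar q$ as $\sigma\to0$, the region of complete predictability $A=\{\bar q=1\}$ maximizes

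$$\mathcal E(A)=\rho|A|-S(A).\qquad\text{We put}\quad \rho_2=\inf_{|A|>0}\frac{S(A)}{|A|}. \tag{13}$$

This region has zero volume for $\rho<\rho_2$ and positive volume for $\rho>\rho_2$. For convex $A$ the shadow is proportional to the surface area, so Eq. (13) is an analog of Cheeger's isoperimetric problem [14].

If $\Omega$ is a ball of radius $R$, the predictable region jumps from nothing to the whole ball at $\rho_2=S(\Omega)/|\Omega|$. The critical number of points is $n_2=2kR$ for $d=2$ and $n_2=(kR)^2$ for $d=3$. Hence $n$ ordinary readings fix the density up to a distance of order $k^{-1}n^{1/(d-1)}$. This has the form of the length $\xi$ of Ref. [2], with $n$ in place of the rare value $v_1$, and with a sharp constant.

For the disc, the constant trial function and the longest chord give $16R/3\pi\le\lambda\le2R$. At high accuracy the first transition then lies between $0.78\,kR$ and $0.93\,kR$ points. A convex polygon, in contrast to the disc, is never predictable in its entirety: cutting a corner at depth $h$ lowers $S$ by order $h$ and the area only by order $h^2$.

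We now turn to the proofs. Below, $\mathrm E$ is the full average, $(\cdot,\cdot)$ is the scalar product in $L^2(\Omega)$, and $C$ denotes constants independent of $k$. We cut $\Omega$ into cells by a dyadic grid of mesh $\delta$, and write $[G]$ for the step function obtained by averaging $G$ over each cell. The limit $k\to\infty$ is always taken before $\delta\to0$.

(i) We begin with the function $\phi$. If $\beta_q$ is a Brownian motion, Eq. (2) is the law of $(\beta_q^2/q,\beta_1^2)$, so $\phi(q)$ is the mutual information between $\beta_q$ and $\beta_1^2$. By Itô's formula, $\phi'$ is half the mean Fisher information that $\beta_1^2$ carries about $\beta_q$. For a normal variable $z$ of mean $a$ and unit variance, the Fisher information of $z^2$ is $i(a)=1-\mathrm E\,\mathrm{Var}(z|z^2)$. With standard normal $m$ and $\zeta$, this gives

$$\phi'(q)=\frac{\mathrm E\,i\big(m\sqrt{q/(1-q)}\big)}{2(1-q)},\qquad i(a)=1-e^{-a^2/2}\,\mathrm E\frac{\zeta^2}{\cosh a\zeta}. \tag{14}$$

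The function $i$ increases with $a^2$ and equals $2a^2+O(a^4)$. Hence $\phi$ is convex and strictly increasing, and $\phi=q^2/2+O(q^3)$. From $\cosh t\le e^{t^2/2}$ we get
$$1-i\ge e^{-a^2/2}(1+a^2)^{-3/2}\ge\frac{1-a^2}{1+a^2}.$$
Jensen's inequality then bounds the numerator in Eq. (14) by $2q$. Therefore

$$\phi\le2\chi,\qquad \phi'\le\frac1{2(1-q)},\qquad 0\le-\tfrac12\ln(1-q)-\phi\le\ln2 . \tag{15}$$

The last relation holds because a sign carries at most $\ln2$ of information.

(ii) Next let $F_j$ be the nonnegative operator on $L^2(\Omega)$ with kernel $Nf^j$. We claim that

$$\|F_1\|,\|F_2\|\le C,\qquad \|F_j\|\to0\ \ (j\ge3),\qquad (G,F_2G)\le\eta\|G\|^2\ \text{ if }[G]=0, \tag{16}$$

where $\eta=\eta(\delta)$ tends to zero with $\delta$ and does not depend on $k$.

The bound on $F_1$ is the Agmon-Hörmander inequality [15],
$$\int_{|\mathbf x|<R}\Big|\int h(\mathbf n)\,e^{i\mathbf n\cdot\mathbf x}d\mathbf n\Big|^2d\mathbf x\le CR\int|h|^2d\mathbf n .$$
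Equation (3) gives $Nf^2\le Cr^{1-d}$, which is integrable. This bounds $F_2$, and gives the claim for $j\ge3$ by dominated convergence.

For the last claim, cut off the radial kernel $Nf^2$ at $r=\operatorname{diam}\Omega$. Its Fourier transform is at most $C\int_0^{\operatorname{diam}\Omega}(1+pr)^{-1/2}dr\le C(1+p)^{-1/2}$. If $[G]=0$, then $|\hat G(\mathbf p)|\le Cp\delta\|G\|$. Splitting the momentum integral at $p_0$ gives $(G,F_2G)\le C(p_0^{-1/2}+p_0^{d+2}\delta^2)\|G\|^2$, which suffices.

We also need a Szegő-type formula for bounded $w\ge0$:

$$\frac1N\ln\det\big(1+\sqrt w\,F_1\sqrt w\big)\to\int\ln(1+Xw)\,d\gamma . \tag{17}$$

For smooth compactly supported $w$,
$$\operatorname{tr}(wF_1)^j=N^j\int\prod_{i=1}^j\hat w(k\mathbf n_i-k\mathbf n_{i+1})\,d\mathbf n_i ,\qquad \mathbf n_{j+1}=\mathbf n_1 .$$
Put $\mathbf n_i=\mathbf n_1+\mathbf p_i/k$. Then $Nd\mathbf n_i\to d^{d-1}p_i/(2\pi)^{d-1}$ on the plane normal to $\mathbf n_1$, and on that plane $\hat w$ is the Fourier transform of $Xw$. Since $\hat w$ decays rapidly, $N^{-1}\operatorname{tr}(wF_1)^j\to\int(Xw)^jd\gamma$. Polynomial approximation of $t^{-1}\ln(1+t)$ gives Eq. (17). Both sides are 1-Lipschitz in $w\in L^1$, so smoothness can be dropped.

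(iii) We come to the central step. Let $\psi^1,\dots,\psi^J$ each have the Gaussian law with covariance (3), and let their joint law be *arbitrary*. We show that for any polynomial $U(\psi^1,\dots,\psi^J)$,

$$\limsup_{k\to\infty}\ \mathrm E\int_\Omega\Big|[\psi^1U]-\sum_a[\psi^1\psi^a]\,[\partial_aU]\Big|\,d\mathbf r\le C\sqrt\eta, \tag{18}$$

with $C$ depending only on $U$ and $\Omega$. Related rigidity is known for joinings of Gaussian dynamical systems [16], and entropy was used to prove Gaussianity of eigenvectors in Ref. [17]. The idea here is that the nonlinear part of $U$ can be estimated from very noisy copies of the waves, while $\psi^1$ cannot.

Partial waves with angular momentum above $2k\operatorname{diam}\Omega$ about a point of $\Omega$ are exponentially small in $\Omega$, and we drop them. Then $\psi^a(\mathbf r)=g^a\cdot e(\mathbf r)$, where each $g^a$ is a standard Gaussian vector of dimension $M\le CN$, and $e(\mathbf r)\cdot e(\mathbf r')=f$ up to an exponentially small error.

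Let $\theta(\mathbf r)=\pm1$ be the sign of the expression inside the modulus in Eq. (18). Let $c_a$ be $[\partial_aU]$ rounded to a multiple of $\eta$. Both are step functions. Up to $C\eta$, the average in Eq. (18) equals
$$D=\mathrm E\int\theta\,\psi^1\Big(U-\sum_ac_a\psi^a\Big)\,d\mathbf r .$$

Add strong noise, $\tilde\psi^a=\psi^a+\sqrt K\,\omega^a$, where the $\omega^a$ are new independent waves with the same law. Put $\hat U=\exp(-\frac K2\sum_a\partial_a^2)\,U$. Taylor's formula gives a finite expansion in Hermite polynomials,
$$T\equiv\theta\Big(\hat U(\tilde\psi)-\sum_ac_a\tilde\psi^a\Big)=\sum_\nu\frac{K^{|\nu|/2}}{\nu!}\,T_\nu\,\mathrm{He}_\nu(\omega),\qquad T_\nu=\theta\,\partial^\nu\Big(U-\sum_ac_a\psi^a\Big),$$
where the $c_a$ are held fixed in the derivatives. Averaging over $\omega$ shows that $D=\mathrm E\int\psi^1T$ and

$$\mathrm E\,(T,F_1T)=\sum_\nu\frac{K^{|\nu|}}{\nu!}\,\mathrm E\,(T_\nu,F_{1+|\nu|}T_\nu)\le C(1+K\eta)+o(1). \tag{19}$$

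To obtain the inequality, note that $\mathrm E\|T_\nu\|^2\le C$ by Hölder's inequality, that $[T_\nu]=O(\eta)$ for $|\nu|=1$, and apply Eq. (16).

The field $T$ is a function of the observation $\mathcal O=(\tilde g,\theta,c)$, where $\tilde g$ collects the coefficients of the $\tilde\psi^a$. Let $\hat g=\mathrm E(g^1|\mathcal O)$. Then $D=\mathrm E\,\hat g\cdot\int Te$, and the Cauchy-Schwarz inequality gives
$$D^2\le N^{-1}\,\mathrm E|\hat g|^2\;\mathrm E(T,F_1T).$$

The entropy of any law relative to the standard Gaussian is at least half its squared mean. Thus $\mathrm E|\hat g|^2$ is at most twice the mutual information between $g^1$ and $\mathcal O$. The Gaussian channel $g\to\tilde g$ transmits at most $JM/2K$. The finitely many discrete variables $\theta,c$ have bounded second moments, so their entropy is bounded as $k\to\infty$. Hence $\mathrm E|\hat g|^2\le JM/K+O(1)$ and $\limsup D^2\le C(K^{-1}+\eta)$. Letting $K\to\infty$ proves Eq. (18).

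Equation (18) is Wick's recursion. All cell averages of polynomials have bounded moments, so it can be iterated. It follows that $[U]$ equals the Gaussian average of $U$ with covariance $[\psi^a\psi^b]$, with an error that vanishes in $L^1$ as $\delta\to0$, uniformly over joint laws.

(iv) We now replace $\rho$ by a variable $s$ and add an auxiliary linear observation
$$dY=\sqrt{Nw}\,\psi\,d\mathbf r+dB,$$
where $B$ is white noise and $w\ge0$ is a step function. This device and the concentration argument in (v) are standard in Bayesian inference [10,18].

Let $Z$ be the likelihood ratio of all the data with respect to independent Porter-Thomas readings and $Y=B$. Put $\Lambda_k(s,w)=N^{-1}\mathrm E\ln Z$. At $w=0$, $Z$ is the ratio in Eq. (7).

Write $\langle\cdots\rangle$ for the average conditioned on the data. Let $\mathcal K(\mathbf r)$ be the entropy, relative to $P_0$, of the conditional law of a new reading at $\mathbf r$. The chain rule for relative entropy and the formulas for Gaussian channels [19] give

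$$\partial_s\Lambda_k=\int_\Omega\mathrm E\,\mathcal K\,d\mathbf r,\qquad \nabla_w\Lambda_k=\tfrac12\big[\mathrm E\langle\psi\rangle^2\big]. \tag{20}$$

Here $\mathrm E\mathcal K$ is the mutual information between the new reading and the data. It lies in $[0,\phi(\kappa)]$ and grows when data are added, so $\Lambda_k$ is convex in $s$. The second derivative in a direction $u$ of $w$ is $\frac N2\mathrm E\operatorname{tr}(u\mathcal Cu\mathcal C)\ge0$, where $\mathcal C$ is the conditional covariance of $\psi$ [19]. So $\Lambda_k$ is also convex in $w$, and it is uniformly Lipschitz.

The quantity $\ln Z$ is self-averaging:

$$\operatorname{Var}\ln Z\le CN^{3/2}. \tag{21}$$

To see this, first fix the points. Then $Z$ is a function of the jointly Gaussian variables $z_i=\psi(\mathbf r_i)+\sigma\zeta_i$ and $Y$. By Eq. (16), their covariance has norm at most $C+(\sum_{ij}f_{ij}^2)^{1/2}$, and $\mathrm E\sum_{ij}f_{ij}^2\le CN$. Moreover,
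$$|\partial\ln Z/\partial z_i|\le C\big(|z_i|+\langle|\psi(\mathbf r_i)|\rangle\big),\qquad \nabla_Y\ln Z=\sqrt{Nw}\,\langle\psi\rangle .$$
The squared gradient thus has mean at most $C(n+N)$, and the Gaussian Poincaré inequality bounds this part of the variance by $CN^{3/2}$. Adding one point changes the mean of $\ln Z$ at fixed points by at most $\phi(\kappa)$. The Poisson Poincaré inequality therefore bounds the remaining part by $CN$.

(v) Fix the grid and pass to a subsequence along which $\Lambda_k\to\Lambda_\infty$ locally uniformly. Let $\psi^0$ be the true wave, and let $\psi^1,\psi^2,\dots$ be independent samples from its conditional law. These replicas are exchangeable, and each has the original Gaussian law.

For a cell $\Delta$, put $Q^{ab}=\int_\Delta\psi^a\psi^b$ and $t=\sqrt{w|_\Delta}$. The weight of $\psi^1$ depends on $t$ through the factor
$$\exp\Big\{Nt^2\big(Q^{01}-\tfrac12Q^{11}\big)+t\sqrt N\int_\Delta\psi^1dB\Big\}.$$
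Let $NL$ be the $t$-derivative of this exponent, and let $\Phi=N^{-1}\ln Z$. Then
$$\Phi'=\langle L\rangle,\qquad \Phi''=N\big\langle(L-\langle L\rangle)^2\big\rangle+\langle2Q^{01}-Q^{11}\rangle .$$
The last term is bounded in mean square, and $\mathrm E\Phi'$ is locally bounded.

Two consequences follow. First, the integral of $\mathrm E\langle(L-\langle L\rangle)^2\rangle$ over bounded sets of $(s,w)$ is $O(1/N)$. Along a further subsequence this quantity vanishes almost everywhere. Second, $\Phi'(t)$ lies between the backward and forward difference quotients with step $h$, up to $O(h)$ in mean square. By Eq. (21), its variance vanishes wherever $\Lambda_\infty$ is differentiable. Hence the total variance of $L$ vanishes for every cell at almost every $(s,w)$. We call these points good.

Integration by parts in $B$ and exchangeability give
$$\operatorname{Cov}(Q^{01},L)=t\big\{2\operatorname{Var}Q^{01}-\operatorname{Cov}(Q^{01},Q^{12})\big\}\ge t\operatorname{Var}Q^{01}.$$
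Thus $\operatorname{Var}Q^{01}\le t^{-2}\operatorname{Var}L$. At a good point, Eq. (20) and convexity now yield
$$[\psi^a\psi^b]\to Q\equiv2\nabla_w\Lambda_\infty\quad(a\neq b).$$
Also $[\psi^a\psi^a]\to1$, because $\iint f^2\to0$.

We apply (iii) to the replicas. At a uniformly chosen $\mathbf r$, the sequence $\psi^a(\mathbf r)$ has in the limit the moments of $\sqrt Q\,m+\sqrt{1-Q}\,\zeta^a$, with $m$ and the $\zeta^a$ independent standard normal variables. These moments determine the law. An exchangeable sequence converges in distribution exactly when its de Finetti measure does [20]. Therefore the conditional law of $\psi(\mathbf r)$ converges to the normal law with mean $\sqrt Q\,m$ and variance $1-Q$. This holds along any sequence of grids with $\delta\to0$ and good points for which $(\mathbf r,Q(\mathbf r))$ has a limiting law. Every sequence has such a subsequence.

Because of the noise in Eq. (4), $\mathcal K$ is a weakly continuous function of the conditional law on sets with bounded fourth moment. It is also at most $C(1+\langle\psi^2\rangle)$. Its mean therefore converges, and for the limiting normal law this mean is $\phi(\kappa Q)$. With $\mathcal H(Q)=\int_\Omega\phi(\kappa Q)\,d\mathbf r$, we obtain at all good points

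$$\big|\partial_s\Lambda_\infty-\mathcal H(2\nabla_w\Lambda_\infty)\big|\le\varepsilon, \tag{22}$$

where $\varepsilon\to0$ with $\delta$. The bound is uniform in $s$, $w$ and the subsequence, since the sequence of good points above was arbitrary.

(vi) Equation (22) is a Hamilton-Jacobi equation, and convexity selects its solution, as in Ref. [21]. At $s=0$ the data are Gaussian, and Eqs. (6) and (17) give

$$\Lambda_\infty(0,w)=\frac12\int\big\{Xw-\ln(1+Xw)\big\}d\gamma=\max_q\Big\{\tfrac12(w,\bar q)-\int\chi(q)\,d\gamma\Big\}. \tag{23}$$

For step functions $0\le u\le2\kappa\phi'(\kappa)$, put $\mathcal H^*(u)=\max_{0\le Q\le1}\{\frac12(u,Q)-\mathcal H(Q)\}$. For $w>0$ and $0\le s\le\rho$, define
$$\mu(s)=\max_u\big\{\Lambda_\infty\big(s,w+(\rho-s)u\big)-(\rho-s)\mathcal H^*(u)\big\}.$$
We show that $|\mu(\rho)-\mu(0)|\le\varepsilon\rho$.

Equation (22) implies $\partial_s\Lambda_\infty\ge(u,\nabla_w\Lambda_\infty)-\mathcal H^*(u)-\varepsilon$ almost everywhere. Integrate this along the line $w+(\rho-s)u$, first for almost every $w$ and then for all $w$ by continuity. The result is $\mu(\rho)\ge\mu(0)-\varepsilon\rho$.

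For the converse, approach any $(s,w')$ with $s,w'>0$ by good points. The left derivative in $s$ is lower semicontinuous, and limits of gradients in $w$ are subgradients. Hence
$$\partial_s^-\Lambda_\infty(s,w')\le\varepsilon+\max\{\mathcal H(Q):\ Q/2\text{ is a subgradient at }(s,w')\}.$$
The right side is upper semicontinuous in $w'$. Take $w'$ to be the optimal point in $\mu(s)$, let $Q$ attain the last maximum, and put $u'=2\kappa\phi'(\kappa Q)$. Convexity in $s$, and then in $w$, gives for small $h>0$
$$\begin{aligned}\Lambda_\infty(s-h,w'+hu')&\ge\Lambda_\infty(s,w'+hu')-h\{\mathcal H(Q)+\varepsilon+o(1)\}\\&\ge\Lambda_\infty(s,w')+h\{\mathcal H^*(u')-\varepsilon-o(1)\}.\end{aligned}$$
Since $\mathcal H^*$ is convex, this implies $\mu(s-h)\ge\mu(s)-h\varepsilon-o(h)$. The function $\mu$ is Lipschitz, so $\mu(0)\ge\mu(\rho)-\varepsilon\rho$.

Now $\mu(\rho)=\Lambda_\infty(\rho,w)$. Inserting Eq. (23) and maximizing over $u$ first, we find
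$$\mu(0)=\max_q\Big\{\rho\mathcal H([\bar q])+\tfrac12(w,\bar q)-\int\chi(q)\,d\gamma\Big\}.$$
By compactness, $[\bar q]\to\bar q$ in $L^2$ uniformly in $q$ as the grid is refined. The subsequence was arbitrary, so for every step function $w$

$$\Lambda_k(\rho,w)\to\max_q\Big\{\rho\mathcal H(\bar q)+\tfrac12(w,\bar q)-\int\chi(q)\,d\gamma\Big\}. \tag{24}$$

This extends to $w=0$ by the Lipschitz bound. Together with Eq. (21), it proves Eq. (7).

(vii) The maximum is attained because $q\mapsto\bar q$ is compact and $\chi$ is convex. Since $\mathcal H$ is convex, a maximizer also maximizes the functional in which $\mathcal H$ is linearized about it. That problem is pointwise in $\gamma$ and gives Eq. (9).

If $q$ and $q'$ are maximizers, convexity of $\phi$ shows that $\max(q,q')$ and $\min(q,q')$ are maximizers too. For each maximizer, $\mathcal H(\bar q)$ is a subgradient of $\Lambda(\rho)$. Where $\Lambda$ is differentiable these subgradients coincide, and strict monotonicity of $\phi$ forces $q=q'$.

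Fix such a $\rho$. By convexity, $\partial_s\Lambda_k(\rho,0)\to\mathcal H(\bar q)$. Take grids with $\delta\to0$ and good points $(s,w)\to(\rho,0)$ with $s>\rho$. At these points $Q=[\bar q_{s,w}]$, where $q_{s,w}$ is a maximizer in Eq. (24) with $s$ in place of $\rho$. Weak limit points of $q_{s,w}$ maximize Eq. (7), so $Q\to\bar q$ in $L^2$. Equation (22) then gives
$$\partial_s\Lambda_k(s,w)-\partial_s\Lambda_k(\rho,0)\to0 .$$

By Eq. (20), this difference is the integrated mean relative entropy between two conditional laws of a new reading, one with the additional data and one without. Pinsker's inequality shows that they have the same limit. The noise is removed by the identity
$$\langle\cos t\psi\rangle=e^{\sigma^2t^2/2}\,\big\langle\cos t(\psi+\sigma\zeta)\big\rangle,$$
whose right side depends only on the law of the reading. Hence the conditional law of $\psi^2(\mathbf r)$ given the original data has the limit found in (v), with $Q=\bar q$. This is Eq. (10) with $v_*=m^2$. All moments are bounded on average, so Eq. (11) follows as well.

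(viii) It remains to locate the transitions. We have $\chi(q)=\frac{q^2}2\int_0^1t\,dt/(1-qt)$. The integral is increasing and log-convex in $q$. Therefore $\sqrt\chi$ is convex and $\chi(\kappa q)\le\kappa^2\chi(q)$. By Eq. (15), Jensen's inequality and Eq. (6),
$$\mathcal H(\bar q)\le2\kappa^2\int_\Omega\Big(\overline{\sqrt{\chi(q)}}\Big)^2d\mathbf r\le2\kappa^2\lambda\int\chi(q)\,d\gamma .$$
For $\rho<\rho_1$ the only maximizer is thus $q=0$.

For small $q$, the functional in Eq. (7) is $\frac12\rho\kappa^2\int\bar q^{\,2}-\frac14\int q^2$ to second order. If $\rho>\rho_1$, it is positive for a small multiple of $Xw$, where $w\ge0$ is a bounded approximation to the top eigenfunction in Eq. (6). Then the maximizer is nonzero, and Eq. (9) gives $\bar q>0$ throughout $\Omega$. This proves Eq. (12).

For the second transition, put $\tau_\sigma=1-q$ for a maximizer at accuracy $\sigma$. Along a subsequence $\sigma\to0$ we have $\tau_\sigma\to\tau$ weakly and $\bar\tau_\sigma\to\bar\tau$ in $L^2$. Let $A=\{\bar\tau=0\}$. By Eq. (6), $\tau$ vanishes on $\mathcal R(A)$, so $\tau_\sigma\to0$ in $L^1(\mathcal R(A))$. Let $A'\subset\Omega$ be any measurable set.

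Equations (9) and (15) give $1-\tau_\sigma\le\rho\,\tau_\sigma X\big((\bar\tau_\sigma+\sigma^2)^{-1}\big)$. Integrating over $\mathcal R_1=\mathcal R(A)\setminus\mathcal R(A')$, we obtain
$$\int_{\mathcal R_1}(1-\tau_\sigma)\,d\gamma\le\rho\int_\Omega\frac{\overline{1_{\mathcal R_1}\tau_\sigma}}{\bar\tau_\sigma+\sigma^2}\,d\mathbf r .$$
The left side tends to $S(A\cup A')-S(A')$. The integrand on the right is at most one, vanishes almost everywhere on $A'$, and tends to zero in measure outside $A$. Hence $S(A\cup A')-S(A')\le\rho|A\setminus A'|$, which means
$$\mathcal E(A')\le\mathcal E(A\cup A').$$

Next, multiply $\tau_\sigma$ by $e^{-t}$ on $\mathcal R(A')\setminus\mathcal R(A)$. This raises $\int\chi\,d\gamma$ by at most $\frac t2\{S(A\cup A')-S(A)\}$. It lowers $\phi(\kappa\bar q)$ nowhere. On $A'\setminus A$ it multiplies the limit $\bar\tau>0$ by $e^{-t}$, so by Eq. (15) it raises $\phi(\kappa\bar q)$ there by at least $t/2-\ln2$ in the limit. A maximizer cannot be improved. Letting $\sigma\to0$ and then $t\to\infty$, we get $\rho|A'\setminus A|\le S(A\cup A')-S(A)$, which means
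$$\mathcal E(A\cup A')\le\mathcal E(A).$$
The two inequalities show that $A$ maximizes $\mathcal E$, as claimed in Eq. (13).

Finally, $S(A\cup A')+S(A\cap A')\le S(A)+S(A')$, and $S$ is continuous under increasing unions. Countable unions of maximizers are therefore maximizers, and there is a largest one up to null sets. If $\Omega$ is a ball, this set is rotation invariant. It has the same shadow as the smallest concentric ball containing it up to a null set, so it equals that ball. Among concentric balls, $\mathcal E$ is largest at radius $0$ or $R$. Hence $\rho_2=S(\Omega)/|\Omega|$. For $\rho>\rho_2$, the bound $\mathcal E(A)\le(\rho-\rho_2)|A|$ forces $|A|=|\Omega|$. This completes the derivation.

In conclusion, we have extended the joint and conditional distributions of the wavefunction density from two points to a number of points proportional to the number of channels. Both are determined by the two-point distribution and by the geometry of straight rays. Prediction from values of ordinary size begins at the density (12) and, at high accuracy, becomes complete on a macroscopic region at the density (13). These statements concern the information contained in the readings; we have not addressed the computational cost of extracting it. They could be tested by subsampling measured wavefunctions of microwave cavities.
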